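\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\title[Between Erd\H{o}s--Stone and the Bandwidth Theorem]{Filling the gap between the Erd\H{o}s--Stone theorem and the Bandwidth Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minimum degree $(\frac{r-2}{r-1}+o(1))n$ forces every fixed $r$-colourable graph in an $n$-vertex host. Minimum degree $(\frac{r-1}{r}+o(1))n$ forces every spanning $r$-colourable graph of bounded degree and sublinear bandwidth. For every $r\ge3$ and every minimum degree in between, we determine asymptotically the largest order up to which all such graphs are forced. More precisely, such a graph is forced as soon as it is no larger than the longest forced $(r-1)$st power of a path and fits into the complete $r$-partite hosts. We also prove a version for unbalanced graphs, in which the threshold is governed by the sum of the two smallest colour classes. This extends, in asymptotic form, theorems of Allen, B\"ottcher and Hladk\'y and of Hng from powers of paths to all graphs covered by the Bandwidth Theorem.
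\end{abstract}

\maketitle

\section{Introduction}

Which minimum degree forces a given $r$-chromatic graph $H$ in an $n$-vertex graph $G$? General answers are known at both ends of the scale. If $H$ is fixed, then the theorem of Erd\H{o}s and Stone~\cite{ES} gives the answer $(\frac{r-2}{r-1}+o(1))n$. For spanning graphs, the theorems on clique factors~\cite{HS} and on powers of Hamilton cycles~\cite{KSS} led Bollob\'as and Koml\'os to conjecture what is now the Bandwidth Theorem. A graph has \emph{bandwidth} at most $b$ if its vertices can be numbered $1,2,\dots$ so that adjacent vertices differ by at most $b$. Planar graphs of bounded degree, for example, have sublinear bandwidth~\cite{BPTW}.

\begin{theorem}[B\"ottcher, Schacht \& Taraz~\cite{BST}]\label{thm:BST}
For all $r$, $\Delta$ and $\gamma>0$ there is $\beta>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(\frac{r-1}{r}+\gamma)n$ contains every $r$-colourable $n$-vertex graph of maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
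\end{theorem}

Between these two thresholds, sharp results are known for special target graphs. Koml\'os~\cite{Kom} treated disjoint copies of a fixed graph and showed that the size of the smallest colour class decides the threshold; see Hurley, Joos and Lang~\cite{HJL} for tilings by different graphs. Allen, B\"ottcher and Hladk\'y~\cite{ABH} discovered that connected graphs behave differently. They determined the length of the longest squared path and squared cycle forced by a given minimum degree, and found that it jumps infinitely often. Their conjecture for higher powers was proved by Hng~\cite{Hng}.

To state these results we fix $r\ge3$ and a real number $\delta$ with $\frac{r-2}{r-1}<\delta<\frac{r-1}{r}$. For a host graph of order $n$ we put
\begin{equation}\label{eq:par}
 d:=(1-\delta)n,\qquad \sigma:=n-(r-1)d,\qquad m:=\Big\lceil\frac d\sigma\Big\rceil,\qquad s:=\frac{d+\sigma}{m}.
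\end{equation}
Thus $0<\sigma<d$. The integer $m\ge2$ does not depend on $n$, while $d$, $\sigma$ and $s$ are proportional to $n$. We quote only the asymptotic form of the result for paths.

\begin{theorem}[Allen, B\"ottcher \& Hladk\'y~\cite{ABH}; Hng~\cite{Hng}]\label{thm:ABH}
For $\gamma>0$ and large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(\delta+\gamma)n$ contains the $(r-1)$st power of a path on at least $\frac r2s$ vertices.
\end{theorem}

Our aim is a theorem which stands to Theorem~\ref{thm:ABH} as the Bandwidth Theorem stands to the theorem on powers of Hamilton cycles. One cannot simply replace the power of a path by an arbitrary $r$-colourable graph of the same order. A complete $r$-partite graph whose parts have size at most $d$ has minimum degree at least $\delta n$, and it may have no room for an unbalanced graph $H$. Our main theorem says that this is the only further obstruction.

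\begin{theorem}\label{thm:main}
For all $r$ and $\delta$ as above, all $\Delta$ and all $\gamma>0$ there are $\beta>0$ and $n_0$ such that the following holds. Let $G$ be a graph on $n\ge n_0$ vertices with $\delta(G)\ge(\delta+\gamma)n$, and let $H$ have maximum degree at most $\Delta$ and bandwidth at most $\beta n$. Suppose that
\begin{enumerate}
\item[(i)] $H$ has at most $(1-\gamma)\frac r2s$ vertices, and
\item[(ii)] $H$ is a subgraph of every complete $r$-partite graph which has at least $(1-\gamma)n$ vertices and no part larger than $d$.
\end{enumerate}
Then $H\subseteq G$.
\end{theorem}

In particular we obtain a bandwidth theorem for every minimum degree.

\begin{corollary}\label{cor:univ}
Theorem~\ref{thm:main} remains true if \textup{(i)} and \textup{(ii)} are replaced by any one of the following conditions.
\begin{enumerate}
\item[(a)] $H$ is $r$-colourable and has at most $(1-\gamma)\min\{\frac r2s,\frac nr\}$ vertices.
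\item[(b)] $r=3$, and $H$ is outerplanar with at most $(1-\gamma)\frac32s$ vertices.
\item[(c)] $r=4$, $\delta<\frac57$, and $H$ is planar with at most $(1-\gamma)2s$ vertices.
\end{enumerate}
\end{corollary}

All three bounds are asymptotically best possible. Individual unbalanced graphs, however, can be forced at much larger orders. For a tiling, the relevant restriction is that the smallest colour class should have at most $\sigma$ vertices. Our second theorem shows that for connected graphs its place is taken by a restriction on the \emph{two} smallest classes.

\begin{theorem}\label{thm:two}
Theorem~\ref{thm:main} remains true if \textup{(i)} and \textup{(ii)} are replaced by the following condition. The graph $H$ has a proper $r$-colouring in which two of the classes together have at most $(1-\gamma)s$ vertices, and every class has at most $(1-\gamma)\frac{d+\sigma}4$ vertices.
\end{theorem}

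Our proofs do not use Theorem~\ref{thm:ABH}, so they also give a short new proof of it.

\smallskip

We now describe the extremal graphs. Let $E$ consist of $r-2$ independent sets of size $\lfloor d\rfloor$, each joined to all other vertices, and of $m$ cliques of almost equal size on the remaining vertices, with no edges between different cliques. The cliques have $s+O(1)$ vertices. Since $(m-1)s<d$, we have $\delta(E)\ge\delta n$ for large $n$. Every copy of $K_r$ in $E$ meets exactly one of the cliques, and does so in at least two vertices. Hence two copies which share $r-1$ vertices meet the same clique.

Call $H$ \emph{$K_r$-connected} if its copies of $K_r$ cover all vertices and any two of them are linked by a sequence of copies in which consecutive members share $r-1$ vertices. If such a graph is contained in $E$, then it meets only one of the cliques, and so it can be made $(r-2)$-colourable by deleting $s+O(1)$ vertices. As $s/n$ is right-continuous in $\delta$, the bound $s$ in Theorem~\ref{thm:two} is therefore sharp for \emph{every} $K_r$-connected graph in which the other $r-2$ classes form a largest $(r-2)$-colourable subgraph. This includes all $r$-colourable $K_r$-connected graphs with a $K_r$-factor.

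It also includes the following \emph{chains}, which realise all proportions of colour classes. Take the $(r-1)$st power of a path whose order is divisible by $r$, and replace each vertex of colour $j$ by $t_j$ independent copies. Chains with all $t_j=1$ show that the bound $\frac r2s$ is sharp; they are outerplanar for $r=3$ and planar for $r=4$. Chains are uniquely $r$-colourable, so a chain with a class larger than $\lceil n/r\rceil$ is not contained in the balanced complete $r$-partite graph. Taking $t_1$ large and the other $t_j$ equal to $1$ shows that the bound $n/r$ in Corollary~\ref{cor:univ} is sharp. Since $\frac{d+\sigma}4>\frac n{4r}$, it also shows that the last bound in Theorem~\ref{thm:two} is within a factor of four of the truth.

\section{Main lemmas and proof of Theorems~\ref{thm:main} and~\ref{thm:two}}\label{sec:main}

The Regularity Method reduces both theorems to a problem on weighted clique tilings inside a single component. In this section we state the lemmas involved and deduce the theorems from them.

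\smallskip
\paragraph{\bf Notation.}
We write $\Gamma(F)$ for the common neighbourhood of a vertex set $F$, and identify vertex sets with the subgraphs they induce. A vertex \emph{misses} every vertex to which it is not adjacent, including itself. A \emph{$q$-clique} is a clique on $q$ vertices. A \emph{weighting} is a non-negative function $w$ on the vertices, and $w(S)=\sum_{v\in S}w(v)$. In addition to~\eqref{eq:par} we put
\[
 g:=d-\sigma,\qquad e:=s-\sigma,\qquad c:=\tfrac14(d+\sigma).
\]
From $(m-1)\sigma<d\le m\sigma$ we get
\begin{equation}\label{eq:rel}
 0<e\le\frac\sigma m,\qquad \frac s2\le\min\{c,\sigma\},\qquad e+c\le d .
\end{equation}

\smallskip
\paragraph{\bf Components and weighted tilings.}
Let $S$ be a vertex set and $q\ge1$. Two $q$-cliques in $S$ are adjacent if they share $q-1$ vertices. The resulting connected classes are the \emph{$q$-components} of $S$; these are the clique components of~\cite{ABH,Hng}. A \emph{face} of a component is a subset of one of its cliques. A $q$-component is \emph{full} if one of its cliques lies in a $(q+1)$-clique of $S$, and \emph{thin} otherwise. By a component of $G$ we mean an $r$-component of $V(G)$.

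We must also keep track of which colour goes where. Two ordered $q$-cliques are adjacent if they differ in exactly one coordinate, and the connected classes are the \emph{ordered components}. Each ordered component lies over a $q$-component, and contains an ordering of each of its cliques. Over a full component there is just one ordered component, because the spare vertex of a $(q+1)$-clique lets us exchange any two coordinates.

An ordered component $\cO$ of $S$ \emph{carries} a non-negative vector $h=(h_1,\dots,h_q)$ if for every weighting $w$ of $S$ there is $(x_1,\dots,x_q)\in\cO$ with
\[
 h_1w(x_1)+\dots+h_qw(x_q)\le w(S).
\]
By the minimax theorem, this holds if and only if there is a random member $(x_1,\dots,x_q)$ of $\cO$ such that
\begin{equation}\label{eq:primal}
 \sum_j h_j\,\mathbb P(x_j=v)\le1\qquad\text{for all }v\in S.
\end{equation}
We say that $S$ carries $h$ if one of its ordered components does. This property is preserved when the entries of $h$ are permuted or decreased. The next lemma is the combinatorial content of our theorems.

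\begin{lemma}[Tiling Lemma]\label{lem:tiling}
Let $G$ be a graph on $n$ vertices with $\delta(G)>\delta n$.
\begin{enumerate}
\item[(a)] There is $p\in[0,d]^r$ with $\sum p_j=n$ such that $G$ carries every vector $h$ with $h_j\le p_j$ for all $j$ and $\sum h_j\le\frac r2s$.
\item[(b)] $G$ carries every vector $h$ with $c\ge h_1\ge\dots\ge h_r$ and $h_{r-1}+h_r\le s$.
\end{enumerate}
\end{lemma}

\smallskip
\paragraph{\bf The structure of the host.}
We call a set $S$ \emph{$q$-normal} if it is $K_{q+1}$-free and $\Gamma(F)\cap S$ is connected for every $(q-2)$-clique $F\subseteq S$. For $q=1$ the second condition is void. An edge $xy$ is \emph{rich} if
\[
 |\Gamma(x,y)|\ge n-2d+\tfrac12g=(r-2)d-\tfrac12g .
\]
The following lemma is proved in Section~\ref{sec:comp}. In Section~\ref{sec:thin} we derive the Tiling Lemma in each of its three cases.

\begin{lemma}[Structure Lemma]\label{lem:struct}
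If $G$ has $n$ vertices and $\delta(G)>\delta n$, then one of the following holds.
\begin{enumerate}
\item[(S1)] Some full component carries $h^*:=(c,\dots,c,\frac s2,\frac s2)$.
\item[(S2)] $V(G)$ is $r$-normal.
\item[(S3)] $m\ge3$, and some rich edge is a face of a thin component.
\end{enumerate}
\end{lemma}

\smallskip
\paragraph{\bf The Regularity Method.}
A pair $(A,B)$ of disjoint vertex sets is \emph{$\eps$-regular} if, whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$, the densities of $(A',B')$ and $(A,B)$ differ by at most $\eps$. An \emph{$(\eps,\lambda)$-reduced graph} of $G$ has as its vertices disjoint \emph{clusters} of equal size which cover all but at most $\eps n$ vertices of $G$. Each of its edges is an $\eps$-regular pair of density at least $\lambda$. We use Szemer\'edi's lemma~\cite{Sze} in the following form; see~\cite[Proposition~9]{KOT}.

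\begin{lemma}[Regularity Lemma]\label{lem:reg}
For $0<\eps<\lambda<\alpha<1$ there is $k_1$ such that every graph $G$ on $n>k_1$ vertices with $\delta(G)\ge\alpha n$ has an $(\eps,\lambda)$-reduced graph $R$ on $k\le k_1$ vertices with $\delta(R)\ge(\alpha-\lambda-\eps)k$.
\end{lemma}

The next lemma follows the usual scheme for graphs of small bandwidth, as in~\cite{BST}. It is proved in the appendix.

\begin{lemma}[Embedding Lemma]\label{lem:emb}
Given $r$, $\Delta$ and $\lambda,\eta\in(0,1)$, for all sufficiently small $\eps>0$ and all $k_1$ there are $\beta>0$ and $n_0$ such that the following holds. Let $G$ have $n\ge n_0$ vertices and an $(\eps,\lambda)$-reduced graph $R$ on $k\le k_1$ vertices. Let $H$ have maximum degree at most $\Delta$, bandwidth at most $\beta n$, and a proper colouring with classes $H_1,\dots,H_r$. If $R$ carries the vector with entries $h_j=|H_j|k/((1-\eta)n)$, then $H\subseteq G$.
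\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two}]
We may assume $\delta+\gamma<1$. Put $\lambda=\gamma/3$ and $\eta=\gamma/2$, and let $\eps<\lambda$ be small enough for Lemma~\ref{lem:emb}. Take $k_1$ from Lemma~\ref{lem:reg} and then $\beta$ from Lemma~\ref{lem:emb}, and let $n$ be large. Then $G$ has a reduced graph $R$ on $k\le k_1$ vertices with $\delta(R)>\delta k$. We apply Lemma~\ref{lem:tiling} to $R$, whose parameters $d$, $s$ and $c$ are those of $G$ multiplied by $k/n$.

In Theorem~\ref{thm:two}, the given colouring yields a vector $h$ as in Lemma~\ref{lem:emb}, and $R$ carries it by Lemma~\ref{lem:tiling}(b).

In Theorem~\ref{thm:main}, take $p$ from Lemma~\ref{lem:tiling}(a). The complete $r$-partite graph with parts of size $\lfloor(1-\eta)p_jn/k\rfloor$ contains $H$ by~(ii). This gives a colouring of $H$ with $h_j\le p_j$ for all $j$. By~(i) we have $\sum h_j\le\frac r2sk/n$, so $R$ carries $h$.

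In both cases Lemma~\ref{lem:emb} gives $H\subseteq G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:univ}]
We may assume $\gamma n\le\sigma/4$, and need only check~(ii). In a complete $r$-partite graph as in~(ii), the largest part has at least $(1-\gamma)n/r$ vertices, the smallest has at least $\frac34\sigma\ge\frac s2$, and all others have at least $\frac12(d+\frac34\sigma)$. The smallest class of any $r$-colouring of $H$ has at most $s/2$ vertices. Each class but the largest has at most $v(H)/2$ vertices. This is at most $\frac n{2r}\le\frac d2$ in case~(a), and at most $\frac38(d+\sigma)$ in cases (b) and~(c); note that $m\ge3$ in case~(c).

It remains to bound the largest class by $(1-\gamma)n/r$, which is immediate in case~(a) and when $v(H)\le3$. Otherwise we colour a maximal outerplanar graph or a plane triangulation on $V(H)$ that contains $H$, with three or four colours respectively. An independent set contains at most half of the vertices of the former and at most two thirds of those of the latter. This suffices, because $\frac32s\le\frac n2$ in case~(b) and $2s\le\frac27n$ in case~(c).
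\end{proof}

\section{Clique components and the proof of Lemma~\ref{lem:struct}}\label{sec:comp}

In this section and the next, $G$ is a graph with vertex set $V$ of size $n$ and with $\delta(G)>\delta n$. In other words, \emph{every vertex misses fewer than $d$ vertices}. We begin with some observations on components. For triangles, part~(d) and its proof are from~\cite{ABH}.

\begin{lemma}\label{lem:basic}
Let $q\ge1$ and $S\subseteq V$ with $|S|>(q-1)d$.
\begin{enumerate}
\item[(a)] Every clique in $S$ on at most $q$ vertices lies in a $q$-clique of $S$.
\item[(b)] If $|S|\ge qd$, then $S$ has only one $q$-component.
\item[(c)] If $C$ is a $q$-component and $\Gamma(F)\cap S$ is connected for each face $F$ of $C$ of size $q-2$, then $C$ is the only $q$-component.
\item[(d)] Every $q$-component covers more than $|S|-d$ vertices.
\item[(e)] If $|S|\ge(q-\frac12)d$ and $S$ has a thin $q$-component, then $S$ is $q$-normal.
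\item[(f)] If $|S|=qd-a$ with $a\le d/3$ and $S$ is $K_{q+1}$-free, then $S$ splits into independent sets $I_1,\dots,I_q$ of sizes $d-a_j$, where $a_j>0$ and $\sum a_j=a$. Each vertex of $I_j$ misses fewer than $a_j$ vertices outside $I_j$. In particular there are fewer than $ad$ non-adjacent pairs between $S$ and $V\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) holds because any $q-1$ vertices have a common neighbour in $S$. Parts (b)--(e) are trivial for $q=1$, so in these let $q\ge2$.

For~(b), induction applied to $\Gamma(v)\cap S$ shows that all $q$-cliques through a vertex $v$ are in one component. Moreover $S$ is connected, and each of its edges lies in a $q$-clique.

For~(c), the hypothesis shows that if $F+v$ is a face of $C$ of size $q-1$, then so is every clique $F+v'$ in $S$. By~(b), all $(q-1)$-cliques of $S$ are faces of $C$, and so all $q$-cliques belong to $C$.

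For~(d), extend a clique of the component to a maximal clique $M$ of $S$. Every vertex of $S$ misses a vertex of $M$, and every uncovered vertex misses at least $|M|-q+2$ of them. If $u$ vertices are uncovered, then $|S|+(|M|-q+1)u<|M|d$, and so $u<d$.

For~(e), let $F\subseteq S$ be a $(q-2)$-clique. The set $\Gamma(F)\cap S$ has at least $\frac32d$ vertices. If it is disconnected, then each of its connected components has fewer than $d$ vertices and minimum degree more than $d/2$, so each of its edges lies in a triangle. Then $F$ is not a face of a thin component. Hence (c) applies to the thin component, and $S$ is $q$-normal.

For~(f) we use the theorem of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}: for $q\ge2$, a $K_{q+1}$-free graph on $N$ vertices with minimum degree more than $(1-\frac3{3q-1})N$ is $q$-colourable. It applies since $d\le\frac3{3q-1}|S|$. The remaining assertions hold because each vertex of $I_j$ misses all of $I_j$.
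\end{proof}

As is common for fractional tilings (see~\cite{KM}), we find light cliques greedily. For a weighting $w$ of $S$ and a real number $0<t\le|S|$, let $w^*(t)$ be the $\lceil t\rceil$th largest weight. Every subset of $S$ with at least $t$ vertices contains a vertex of weight at most $w^*(t)$. Since $w^*$ is non-increasing and has integral $w(S)$,
\begin{equation}\label{eq:int}
 \sum_{i=1}^k(t_i-t_{i-1})\,w^*(t_i)\le w(S)\quad\text{whenever } 0=t_0<t_1\le\dots\le t_k\le|S|.
\end{equation}

\begin{lemma}\label{lem:greedy}
Let $|S|\ge(q-1)d+\rho$ with $\rho>0$, let $w$ be a weighting of $S$, and let $C$ be a $q$-component of $S$.
\begin{enumerate}
\item[(a)] $S$ has a clique $y_1,\dots,y_q$ with $w(y_i)\le w^*((i-1)d+\rho)$ for all $i$.
\item[(b)] $C$ has a clique $y_1,\dots,y_q$ with $w(y_1)\le w^*(\rho)$ and $w(y_i)\le w^*((i-2)d+\rho)$ for $i\ge2$.
\item[(c)] If $C$ is thin, then it has a clique $K$ with $\rho\,w(K)\le w(S)$.
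\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y_q,y_{q-1},\dots,y_1$ in turn. When $y_i$ is chosen, the earlier vertices have at least $(i-1)d+\rho$ common neighbours in $S$. For~(a) take the lightest of these. For~(b) take the lightest which extends the earlier vertices to a face of $C$. The candidates include all vertices covered by some $i$-component of the common neighbourhood, so Lemma~\ref{lem:basic}(d) gives the bound for $i\ge2$. For $i=1$ every common neighbour is a candidate.

For~(c), let $K$ be a lightest clique of $C$. For $y\in K$ the set $\Gamma(K-y)\cap S$ has at least $\rho$ vertices, none of them lighter than $y$. These $q$ sets are pairwise disjoint because $C$ is thin.
\end{proof}

Let $F$ be an $(r-2)$-clique of $G$. Then $|\Gamma(F)|\ge d+\sigma=ms$. We call the connected components of the graph induced by $\Gamma(F)$ the \emph{cells} at $F$. Each cell $U$ has minimum degree more than $\sigma$. All $r$-cliques consisting of $F$ and an edge of $U$ belong to the same component $C$, and we say that $U$ is a cell \emph{of} $C$. We write $U'=\Gamma(F)\setminus U$. A cell is \emph{small} if it has fewer than $s$ vertices, and the \emph{core} of a component is the union of its small cells.

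Here is the plan of the proof. A vertex in a core lies in no other component (Fact~\ref{f:core}), so at most $m$ components have a core. A full component which does not carry $h^*$ must have one (Fact~\ref{f:fail}). If all components were of this kind, then we could add up the weightings that witness their failure and reach a contradiction (Fact~\ref{f:sum}). So there is a thin component, and examining it leads to (S2) or~(S3).

\begin{fact}\label{f:core}
If $U$ is a small cell of $C$, then $C$ is full and every $r$-clique which meets $U$ belongs to $C$.
\end{fact}

\begin{proof}
Let $U$ be a cell at $F$. Each vertex of $U$ misses all of $U'$, and $|U'|>d+\sigma-s=d-e$. So it misses fewer than $e$ vertices outside $U'$. As $|U|>\sigma\ge2e$, the cell contains a triangle, and $C$ is full.

Let $u\in U$ and let $D$ be an $(r-1)$-component of $\Gamma(u)$. Give each vertex of $\Gamma(u)$ as its weight the number of vertices of $U$ that it misses. Since $\Gamma(u)$ avoids $U'$, the total weight is less than $e|U|$. By Lemma~\ref{lem:greedy}(b) with $\rho=\sigma$ and by~\eqref{eq:int}, there is a clique $y_1,\dots,y_{r-1}$ in $D$ such that $y_2,\dots,y_{r-1}$ together miss fewer than $e|U|/\sigma\le|U|/2$ vertices of $U$. The vertex $u$ misses fewer than $e<|U|/2$. Hence some $u'\in U$ is adjacent to all of $u,y_2,\dots,y_{r-1}$.

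Now $|\Gamma(u,u')|>n-d-e>(r-2)d$. By Lemma~\ref{lem:basic}(b), the cliques $\{y_2,\dots,y_{r-1}\}$ and $F$ lie in the same $(r-2)$-component of $\Gamma(u,u')$. So $\{u,u',y_2,\dots,y_{r-1}\}$ belongs to $C$, and hence so does $K+u$ for every $K\in D$.
\end{proof}

Every edge lies in an $r$-clique. Hence the cores of different components are disjoint and have no edges between them.

\begin{fact}\label{f:fail}
Let $C$ be a full component which does not carry $h^*$. Then
\begin{enumerate}
\item[(a)] the core of $C$ is non-empty and has fewer than $s$ vertices, and
\item[(b)] every cell $U$ of $C$ with $|U'|\ge\frac12(d+3\sigma)$ is small.
\end{enumerate}
\end{fact}

\begin{proof}
Let $w$ be a weighting of $V$ which shows that $C$ does not carry $h^*$. By~\eqref{eq:int} and $\sigma\ge s/2$, there is no clique $z_1,\dots,z_r$ in $C$ with
\begin{equation}\label{eq:goal}
 w(z_1)\le w^*(\sigma)\qquad\text{and}\qquad w(z_i)\le w^*(s+(i-2)c)\ \text{ for }i\ge2 .
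\end{equation}
Note that $s+(i-2)c\le(i-2)d+\sigma$ for $i\ge3$, by~\eqref{eq:rel}.

If $C$ has no small cell, then in the proof of Lemma~\ref{lem:greedy}(b) there are at least $s$ candidates for $y_2$, and the resulting clique satisfies~\eqref{eq:goal}.

If the core has at least $s$ vertices, let $z_2$ be its lightest vertex. Choose $z_r,\dots,z_3,z_1$ in turn, each as a lightest common neighbour of the vertices chosen so far. There are at least $(i-2)d+\sigma$ candidates for $z_i$ when $i\ge3$, and at least $\sigma$ for $z_1$. The clique satisfies~\eqref{eq:goal}, and it belongs to $C$ by Fact~\ref{f:core}. This proves~(a).

Finally let $U$ be a cell at $F$ which violates~(b). Let $z_2$ be its lightest vertex and $z_1$ the lightest neighbour of $z_2$ in $U$. Both miss $U'$, so $|\Gamma(z_1,z_2)|\ge(r-3)d+\rho$, where $\rho=\sigma+|U'|\ge s+2c$. Apply Lemma~\ref{lem:greedy}(b) to the $(r-2)$-component of $\Gamma(z_1,z_2)$ which contains $F$, and put $z_{i+2}=y_i$. Again we obtain a clique of $C$ satisfying~\eqref{eq:goal}.
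\end{proof}

\begin{fact}\label{f:sum}
If all components of $G$ are full, then one of them carries $h^*$.
\end{fact}

\begin{proof}
Suppose that none of the components $C_1,\dots,C_t$ does. Each has a core of more than $\sigma$ vertices, and a vertex of one core misses all other cores. So $(t-1)\sigma<d$, which gives $t\le m$. Choose weightings $w_i$ with $w_i(V)<1$ such that
\begin{equation}\label{eq:cost}
 c\,w_i(F)+\tfrac s2\big(w_i(x)+w_i(y)\big)\ge1
\end{equation}
whenever $F$ is an $(r-2)$-clique and $F+x+y$ is a clique of $C_i$. Let $W=\sum w_i$. Applying Lemma~\ref{lem:greedy}(a) to $W$ and keeping $y_3,\dots,y_r$, we obtain an $(r-2)$-clique $F$ with $d\,W(F)\le\int_{d+\sigma}^nW^*$.

Let $b_i$ be the number of vertices in the cells of $C_i$ at $F$. Each $b_i$ is zero or larger than $\sigma$, and $\sum b_i\ge ms$. We choose real numbers $\beta_i$ with
\[
 \sigma\le\beta_i\le\min\big\{\sigma+me,\ \max\{b_i,\sigma\}\big\}\qquad\text{and}\qquad\sum\beta_i=ts .
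\]
This is possible. Indeed, if one of the upper bounds equals $\sigma+me$, then they add up to at least $t\sigma+me\ge ts$, and otherwise they add up to at least $\sum b_i\ge ts$. By~\eqref{eq:rel} we have $\beta_i\le2\sigma$.

Put $A_i=\int_{\beta_i}^nw_i^*$ and $A=\sum A_i$. The number $A_i$ is the least $w_i$-weight that can remain after deleting at most $\beta_i$ vertices, where fractions of vertices are allowed. Making all these deletions at once removes at most $ts\le d+\sigma$ vertices. Hence $d\,W(F)\le A$.

If $b_i>0$, put $F_i=F$. If $b_i=0$, then $\beta_i=\sigma$, and Lemma~\ref{lem:greedy}(b) gives a face $F_i=\{y_3,\dots,y_r\}$ of $C_i$ with $d\,w_i(F_i)\le A_i$. Therefore
\begin{equation}\label{eq:apex}
 \sum_i\beta_iw_i(F_i)\le(\sigma+me)\frac Ad+\sigma\frac Ad .
\end{equation}
In both cases the cells of $C_i$ at $F_i$ contain at least $\beta_i$ vertices. Let $x$ be the lightest of these under $w_i$, and let $y$ be the lightest neighbour of $x$ in its cell. Then $w_i(x)\le w_i^*(\beta_i)$ and $w_i(y)\le w_i^*(\sigma)\le w_i^*(\beta_i/2)$, so
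\[
 \tfrac12\beta_i\big(w_i(x)+w_i(y)\big)\le\int_0^{\beta_i}w_i^*<1-A_i .
\]
Multiplying~\eqref{eq:cost} by $\beta_i$ now gives $\beta_i<c\beta_iw_i(F_i)+s(1-A_i)$. We sum over $i$ and use~\eqref{eq:apex} and $c=ms/4$ to obtain
\[
 sA<\frac{m(2\sigma+me)}{4d}\,sA .
\]
But $m(2\sigma+me)=m(d-(m-3)\sigma)$. This equals $2(d+\sigma)\le4d$ if $m=2$. If $m\ge3$ it is at most $3d$, because $m\sigma\ge d$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:struct}]
Suppose that none of (S1)--(S3) holds. By Fact~\ref{f:sum} there is a thin component $C$. Since (S2) fails, Lemma~\ref{lem:basic}(c) gives a face $F$ of $C$ of size $r-2$ with at least two cells. A cell of $C$ at $F$ is triangle-free, so it has more than $2\sigma$ vertices. It has fewer than $d$, since the vertices of another cell miss it. Thus $m\ge3$. As (S3) fails, no thin component has a rich edge.

Let $U$ be any cell of $C$, at any face. Its edges are not rich, so
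\begin{equation}\label{eq:big}
 |U'|<\tfrac12g\qquad\text{and}\qquad|U|>d+\sigma-\tfrac12g=\tfrac12(d+3\sigma).
\end{equation}
The edges of any other cell at the same face are therefore rich, so that cell belongs to a full component. By Fact~\ref{f:fail}(b),
\begin{equation}\label{eq:other}
 \text{at each face of $C$, every cell which is not a cell of $C$ is small.}
\end{equation}
Applying~\eqref{eq:big} at $F$ gives $\sigma<g/2$. Hence $3\sigma<d$, $m\ge4$ and $s\le c\le g/2$.

Let $u$ be a vertex of a small cell at $F$, and let $Z$ be obtained from $\Gamma(u)$ by deleting the core which contains $u$. Then $Z$ meets no core. By Fact~\ref{f:fail}(a),
\[
 |Z|>n-d-s=(r-2)d-e .
\]
Let $\cF$ be the set of faces of $C$ of size $r-2$ which lie in $Z$. No clique of $C$ meets a core, so $F\in\cF$. If $F'\in\cF$, then $u\in\Gamma(F')$, and the cell of $u$ at $F'$ is small by~\eqref{eq:other}. This cell contains $\Gamma(F')\cap Z$. It follows that
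\begin{equation}\label{eq:empty}
 \Gamma(F')\cap Z=\emptyset\qquad\text{for all }F'\in\cF .
\end{equation}

We claim that $\cF$ is a union of $(r-2)$-components of $Z$. Let $F_0+x\in\cF$ with $|F_0|=r-3$, let $U$ be the cell of $C$ at $F_0+x$, and put $I=\Gamma(F_0)\cap Z$. Then $|I|>d-e$, and $I$ is disjoint from $U$ by~\eqref{eq:empty}. We have to show that $F_0+z\in\cF$ for all $z\in I$.

Suppose first that $z$ has a neighbour $y\in U$. Then $F_0+y$ is a face of $C$, and $z$ lies in a cell at this face which is not small. By~\eqref{eq:other} it is a cell of $C$, and so $F_0+z\in\cF$. By~\eqref{eq:empty}, such a vertex $z$ has no neighbour in $I$. Now let $I_0$ be the set of vertices of $I$ with no neighbour in $U$. The edges of $U$ are not rich, so $|I_0|<g/2$. A vertex of $I_0$ would miss $U$ and $I\setminus I_0$. By~\eqref{eq:big} these sets contain more than
\[
 \tfrac12(d+3\sigma)+d-e-\tfrac12g=d+2\sigma-e>d
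\]
vertices. So $I_0$ is empty, and the claim follows.

By the claim and~\eqref{eq:empty}, the set $Z$ has a thin $(r-2)$-component. So $Z$ is $K_{r-1}$-free by Lemma~\ref{lem:basic}(e). By Lemma~\ref{lem:basic}(f), there are fewer than $ed$ non-adjacent pairs between $Z$ and $\Gamma(F)$. Weight each vertex of $\Gamma(F)$ by the number of vertices of $Z$ that it misses, and apply Lemma~\ref{lem:greedy}(c) with $q=2$ to the cell of $C$ at $F$. We get an edge $xy$ of this cell with
\[
 |\Gamma(x,y)|>(r-2)d-e-\frac{ed}\sigma\ge(r-2)d-s\ge(r-2)d-\frac g2,
\]
where we used $e\le\sigma/m$. So $C$ has a rich edge, a contradiction.
\end{proof}

\section{Thin components and the proof of Lemma~\ref{lem:tiling}}\label{sec:thin}

In a thin component we cannot permute the colours freely, so we must decide where each colour goes before we see the weighting. For normal sets we use the following theorem.

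\begin{theorem}[Aharoni, Berger \& Ziv~\cite{ABZ}]\label{thm:ABZ}
Let the vertices of a graph of maximum degree at most $D$ be partitioned into classes of size $2D$. Then there is a random independent set which has one vertex in each class and contains each vertex with probability $1/(2D)$.
\end{theorem}

\begin{lemma}\label{lem:normal}
Let $S$ be $q$-normal with $|S|=(q-1)d+\rho$ and $\rho>0$. Then there are numbers $d\ge p_1\ge\dots\ge p_q\ge\rho$ with sum $|S|$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\rho\ge d/3$, then $S$ carries $(p_1,\dots,p_{q-1},\rho)$.
\item[(b)] If $\rho<d/3$ and $q\ge2$, then $S$ carries both $(p_1,\dots,p_{q-2},\rho,\rho)$ and $(\rho+\frac d3,\dots,\rho+\frac d3,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an ordered component $\cO$. By Lemma~\ref{lem:basic}(c) it contains an ordering of every $q$-clique. Let $\Pi$ be the group of permutations of the $q$ positions which preserve $\cO$; this is the group of projectivities of Joswig~\cite{Jos}. Two orderings in $\cO$ of the same clique differ by an element of $\Pi$. By Lemma~\ref{lem:basic}(c) applied to $\Gamma(v)\cap S$, we can move between any two $q$-cliques containing a vertex $v$ without moving $v$. So the positions in which $v$ occurs in members of $\cO$ form an orbit of $\Pi$.

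This partitions $S$ into classes $V_1,V_2,\dots$, one for each orbit. If the orbit of $V_i$ has size $q_i$, then each $q$-clique has exactly $q_i$ vertices in $V_i$. By Lemma~\ref{lem:basic}(a), the class $V_i$ is $K_{q_i+1}$-free, and $|V_i|=q_id-a_i$ with $a_i\ge0$. We have $\sum a_i=d-\rho$, and we may assume $a_1\ge a_2\ge\dotsb$. Mark one position in each orbit. Give the marked position of $V_i$ the value $d-a_i$ and all unmarked positions the value $d$. Let $p_1\ge\dots\ge p_q$ be these values.

If $a_i\le d/3$, then $V_i$ has a proper $q_i$-colouring by Lemma~\ref{lem:basic}(f). The colour seen in a position of its orbit is the same for adjacent members of $\cO$. Since every vertex of $V_i$ occurs in this position, we must have $q_i=1$. Call $V_i$ \emph{exceptional} if $i=1$ or $a_i>d/3$, and \emph{ordinary} otherwise. There are at most two exceptional classes, and only one if $\rho\ge d/3$.

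An ordinary class is an independent set of at least $2d/3$ vertices, each of which misses fewer than $d/3$ vertices outside the class. Let $N$ be an even common multiple of the sizes of the ordinary classes. Replace each vertex of an ordinary class $V_i$ by $N/|V_i|$ copies, and join copies of non-adjacent vertices from different classes. This graph has maximum degree at most $N/2$. By Theorem~\ref{thm:ABZ} there is a random clique which consists of one uniformly distributed vertex from each ordinary class.

Now let $w$ be a weighting of $S$. By averaging, there is a clique $Q$ with one vertex $x_i$ in each ordinary class such that
\[
 \sum|V_i|\,w(x_i)\le\sum w(V_i),
\]
where both sums run over the ordinary classes. The set $S'=\Gamma(Q)\cap S$ lies in the exceptional classes. It has at least $(q'-1)d+\rho$ vertices, where $q'=q-|Q|$. By Lemma~\ref{lem:greedy}(a) and~\eqref{eq:int}, it has a clique $y_1,\dots,y_{q'}$ with
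\[
 \rho\,w(y_1)+d\sum_{i\ge2}w(y_i)\le w(S').
\]
Together with $Q$ this is a $q$-clique, and it has an ordering in $\cO$ with $y_1$ in a marked position. So $S$ carries the vector obtained from $p$ by lowering the marked entries of the exceptional classes to $\rho$. This proves~(a) and the first assertion of~(b). It also proves the second assertion of~(b) if only $V_1$ is exceptional, since then $p_{q-1}\ge2d/3\ge\rho+d/3$.

If $V_2$ is exceptional too, then we extend $Q$ in two steps. We have
\[
 |S'\cap V_2|\ge q_2d-\sum_{i\ge2}a_i=(q_2-1)d+\rho+a_1 ,
\]
and $a_1>d/3$. So Lemma~\ref{lem:greedy}(a) gives a $q_2$-clique $Q_2$ in this set with $(\rho+\frac d3)w(Q_2)\le w(V_2)$. The common neighbours of $Q\cup Q_2$ in $S$ lie in $V_1$, and we complete the clique there as before. Now $y_1$ goes to the marked position of $V_1$, and this proves the second assertion of~(b).
\end{proof}

A bipartite cell has two \emph{sides}, and we regard a non-bipartite cell as a single side. Let $xy$ and $x'y'$ be edges of a cell at an ordered clique $F$, with $x$ and $x'$ in the same side. Then there is a walk of even length from $x$ to $x'$ in the cell, and so $(F,x,y)$ and $(F,x',y')$ lie in the same ordered component.

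\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
We may assume $h_1\ge\dots\ge h_r$, and in~(a) we may compare $h$ with the decreasing rearrangement of $p$. In both parts $h_r\le s/2\le\sigma$. If $m\ge3$, then $\sum h_j\le\frac r2s$ also implies
\begin{equation}\label{eq:last}
 h_{r-1}\le\tfrac34s\le\sigma\qquad\text{and}\qquad h_{r-2}\le\tfrac32s\le2c .
\end{equation}
We go through the cases of Lemma~\ref{lem:struct}.

\smallskip
{\sl Case 1:} (S1) holds. Given $w$, take an ordered clique of the full component with $\sum h_j^*w(x_j)\le w(V)$. We may reorder it as we like. For~(b), put the lighter of its last two vertices in position $r-1$. For~(a) any $p$ will do, since in a random ordering the expected value of $\sum h_jw(x_j)$ is at most $\frac s2\sum w(x_j)\le w(V)$.

\smallskip
{\sl Case 2:} (S2) holds. Apply Lemma~\ref{lem:normal} to $V$, with $\rho=\sigma$. If $\sigma\ge d/3$, then $G$ carries $(p_1,\dots,p_{r-1},\sigma)$. This gives~(a), and it gives~(b) since $p_{r-1}\ge\frac12(d+\sigma)\ge c$. If $\sigma<d/3$, then $m\ge4$. The first vector in Lemma~\ref{lem:normal}(b) gives~(a) by~\eqref{eq:last}, and the second gives~(b) since $c\le\sigma+d/3$.

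\smallskip
{\sl Case 3:} (S3) holds. Let $xy$ be a rich edge of a thin component and put $L=\Gamma(x,y)$. Then $L$ has a thin $(r-2)$-component, so it is $(r-2)$-normal by Lemma~\ref{lem:basic}(e). Thus $|L|=(r-3)d+\rho$ with $2c=d-g/2\le\rho\le d$. By Lemma~\ref{lem:normal}(a) there are numbers $d\ge p_1\ge\dots\ge p_{r-2}\ge2c$ with sum $|L|$, and an ordered component $\cO'$ of $L$ which carries $(p_1,\dots,p_{r-3},2c)$.

All ordered cliques $(F,x,y)$ with $F\in\cO'$ lie in one ordered component of $G$. It lies over our thin component, because $L$ has only one $(r-2)$-component. Let $U_F$ be the cell at $F$ which contains $xy$. This cell is triangle-free, and $\Gamma(F)$ is disjoint from $L$. By Lemma~\ref{lem:greedy}(c), for each $w$ it has an edge $x'y'$ with $\sigma(w(x')+w(y'))\le w(V\setminus L)$. Hence
\begin{equation}\label{eq:carry}
 G\text{ carries }(p_1,\dots,p_{r-3},2c,\sigma,\sigma).
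\end{equation}
Put $p_{r-1}=p_r=\frac12(n-|L|)\le d-g/4$. Since $\sum_{j\le r-2}(d-p_j)\le g/2$, we have $p_j\ge d-g/4$ for $j\le r-3$. So $p_1,\dots,p_{r-3}$ are the $r-3$ largest entries of $p$, and (a) follows from \eqref{eq:last} and~\eqref{eq:carry}.

Part~(b) follows from~\eqref{eq:carry} if $h_{r-1}\le\sigma$. So assume $\sigma<h_{r-1}\le c$. Then $3\sigma<d$, $m\ge4$ and $e\le\sigma/4$. We shall use the following consequence of~\eqref{eq:int}. If $x'$ and $y'$ are the lightest vertices of subsets of $V\setminus L$ of sizes at least $s$ and at least $\sigma$ respectively, then
\begin{equation}\label{eq:pair}
 h_{r-1}w(x')+h_rw(y')\le w(V\setminus L).
\end{equation}

\smallskip
{\sl Case 3a:} every cell $U_F$ has a side with at least $s$ vertices. By~\eqref{eq:primal} there is a random $F\in\cO'$ which contains each vertex with probability at most $1/(2c)$. Exchanging $x$ and $y$ if necessary, the side of $x$ in $U_F$ has at least $s$ vertices with probability at least $\frac12$. Conditioning on this event, we find for each $w$ such an $F$ with $c\,w(F)\le w(L)$. Let $x'$ be the lightest vertex in the side of $x$, and let $y'$ be its lightest neighbour in $U_F$. Then $(F,x',y')$ lies in the ordered component of $(F,x,y)$, and \eqref{eq:pair} shows that this ordered component carries $h$.

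\smallskip
{\sl Case 3b:} for some $F=(x_1,\dots,x_{r-2})$ in $\cO'$, each side of $U_F$ has fewer than $s$ vertices. Put $B=\Gamma(F)$. Each of $x$ and $y$ has fewer than $s$ neighbours in $B$, so it misses fewer than $d-|B|+s$ vertices outside $B$. Hence
\[
 |L|>n+|B|-2d-2s\ge(r-2)d-2e .
\]
Let $I_1,\dots,I_{r-2}$ be the partition of $L$ given by Lemma~\ref{lem:basic}(f), with $x_j\in I_j$ and $\sum a_j<2e$.

Each side of a cell at $F$ has more than $\sigma$ vertices, and each vertex of $B$ misses all sides but one. So there are at most $m$ sides, and a largest side $X$ has at least $s$ vertices. Call a vertex of $B$ \emph{bad} if it misses more than $d/2$ vertices of $L$, and \emph{good} otherwise. By Lemma~\ref{lem:basic}(f) there are fewer than $4e\le\sigma$ bad vertices. If there is one, then it has more than $\sigma+d/2$ neighbours in $B$, all in one side, and so $X$ has more than $d/2\ge s$ good vertices. In either case $X$ has at least $s$ good vertices.

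Let $\cO$ be the ordered component which contains all ordered cliques $(F,x',y')$ with $x'\in X$. Given $w$, start from such a clique in which $x'$ is the lightest good vertex of $X$. For $j=1,\dots,r-2$ in turn, replace $x_j$ by the lightest vertex $z_j\in I_j$ which is adjacent to $x'$ and to the other $r-3$ current vertices in $L$. There are more than $d-2e-d/2\ge c$ candidates, so $c\,w(z_j)\le w(I_j)$.

Each replacement can be made within $\cO$. Indeed, the first $r-1$ current vertices have at least $\sigma$ common neighbours, none of them in $L$, and $z_j$ misses fewer than $a_j<\sigma$ of these. So we may first change the last vertex to a neighbour of $z_j$. At the end, change the last vertex to the lightest common neighbour of the others. By~\eqref{eq:pair}, the resulting clique shows that $\cO$ carries $h$.
\end{proof}

\section{Concluding remarks}

\paragraph{\bf Large colour classes.}
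We have not determined all vectors $h_1\ge\dots\ge h_r$ of class sizes for which minimum degree $(\delta+o(1))n$ forces every graph of bounded degree and sublinear bandwidth. Up to error terms, chains show that the following conditions are necessary:
\[
 h_{r-1}+h_r\le s,\qquad h_{r-2}+h_{r-1}+h_r\le d+\sigma,\qquad h_j\le\frac{n-(j-1)d}{r-j+1}\ \text{ for all }j.
\]
The first comes from $E$ and the last from complete $r$-partite hosts. The second comes from two disjoint cliques of size $d$, joined to $r-3$ independent sets of size $d$ and one of size $\sigma$. Our theorems show that these conditions suffice if $\sum h_j\le\frac r2s$ or if $h_1\le\frac14(d+\sigma)$. We do not know whether they always suffice.

\smallskip
\paragraph{\bf Error terms.}
The results of~\cite{ABH,Hng} on powers of paths and cycles are exact, whereas ours are asymptotic. The extremal graph $E$ has spare degree inside its cliques. It is therefore natural to ask whether, away from the points where $m$ jumps, the error terms in the degree condition and in Theorem~\ref{thm:main}(i) can be replaced by constants.

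\appendix

\section{Proof of Lemma~\ref{lem:emb}}

\begin{proof}[Proof of Lemma~\ref{lem:emb}]
We may assume $\Delta\ge1$. Let $\eps$ satisfy $(\Delta+1)\eps\le(\lambda/2)^\Delta\eta/4$. Let $\beta$ be small and $n$ large in terms of all other constants, including $k_1$. The clusters have a common size $\ell$ with $(1-\eps)n/k\le\ell\le n/k$. Let $\cO$ be an ordered component of $R$ which carries $h$. Taking a constant weighting shows that $v(H)\le n$.

We first construct a homomorphism $\phi\colon H\to R$ which sends at most $(1-\eta/2)n/k$ vertices to each cluster. Cut the bandwidth ordering of $H$ into \emph{blocks} of $b=\lceil\beta n\rceil$ consecutive vertices, and group these into \emph{segments} of $\lceil\beta^{-1/2}\rceil$ consecutive blocks. The last block and the last segment may be shorter. There are at most $2\beta^{-1/2}$ segments, each with at most $4\sqrt\beta\,n$ vertices.

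Assign to each segment, independently, a random member $(x_1,\dots,x_r)$ of $\cO$ as in~\eqref{eq:primal}, and send its vertices of colour $j$ to $x_j$. The number of vertices sent to a given cluster has expectation at most $(1-\eta)n/k$ and variance at most $4\sqrt\beta\,n^2$. By Chebyshev's inequality, there is an outcome in which every cluster receives at most $(1-3\eta/4)n/k$ vertices.

Any two members of $\cO$ are joined by a walk of fewer than $k^r$ steps. In every segment but the first, reassign the first $k^r$ blocks along a walk from the clique of the previous segment to its own clique. If the last segment is too short, stop early. This moves at most $4k^r\sqrt\beta\,n\le\eta n/(4k)$ vertices. Now consecutive blocks are assigned ordered cliques $x$ and $x'$ which differ in at most one coordinate, so $x_ix'_j$ is an edge of $R$ whenever $i\ne j$. Each edge of $H$ lies within a block or joins consecutive blocks. So the resulting map $\phi$ is a homomorphism as required.

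We now embed the vertices $1,2,\dots$ of $H$ in order, each vertex $i$ into the cluster $\phi(i)$. At all times each cluster has at least $\eta\ell/4$ unused vertices. Just before embedding $i$, give each vertex $y\le i+b$ which does not yet have a \emph{candidate set} the set of unused vertices of $\phi(y)$. Map $i$ to an unused vertex $v$ of its candidate set which is adjacent to at least a $\lambda/2$ fraction of the candidate set of each later neighbour of $i$. Then intersect these candidate sets with $\Gamma(v)$.

A candidate set shrinks at most $\Delta$ times, so it always has at least $(\lambda/2)^\Delta\eta\ell/4\ge(\Delta+1)\eps\ell$ vertices. By regularity, at most $\Delta\eps\ell$ candidates for $i$ violate the adjacency requirement. At most $b<\eps\ell$ have been used since the set was created. So a suitable vertex $v$ always exists, and we obtain a copy of $H$ in $G$.
\end{proof}

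\end{document}
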